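\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[margin=1in]{geometry}

\newcommand{\PP}{\mathbb P}
\newcommand{\Ex}{\mathbb E}
\newcommand{\RR}{\mathbb R}
\newcommand{\GG}{\mathbb G}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cU}{\mathcal U}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\title{Necessary and sufficient conditions for the spherically symmetric bootstrap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine exactly when the spherically symmetric bootstrap of an empirical process is consistent, for an arbitrary distribution of the data. It converges in probability if and only if the index class is Donsker for the symmetrized distribution. It converges almost surely if and only if, in addition, the spherical means of the class have a square-integrable envelope and an explicit series converges. In contrast to Efron's bootstrap, the class itself need not have a square-integrable envelope, and no condition on the law of the envelope can replace the two additional conditions. For the test of elliptical symmetry of Albisetti, Balabdaoui and Holzmann we remove all density assumptions, show that fourth moments are necessary for tightness of the statistic, and prove consistency against every alternative with a non-singular covariance matrix.
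\end{abstract}

\section{Introduction}

Call a random vector $X\in\RR^d$, $d\ge2$, spherically symmetric if no orthogonal map changes its law, and elliptically symmetric if it is an affine image of such a vector. These hypotheses take the place of normality in much of multivariate analysis, and many tests for them are available. \citet{Bar} uses the independence of length and direction, and \citet{HHM} use the empirical characteristic function. \citet{KL} and \citet{KS} compare the empirical distribution with its symmetrization. \citet{ABH} start from the characterization by conditional expectations due to \citet{Eaton}. Critical values are usually obtained from the spherically symmetric bootstrap \citep{Romano}, which resamples the observed lengths and gives them new, uniformly distributed directions.

The general Donsker theorem of \citet[Theorem 2.4]{ABH} states that this bootstrap is almost surely consistent under the following assumptions. The vector $X$ is spherically symmetric with no atom at the origin, and the index class is VC-subgraph, has vanishing spherical means and has a square-integrable envelope. Consistency in probability under Donsker-type assumptions goes back to \citet{KL} and \citet{KS}.

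For Efron's bootstrap the exact conditions are known. By \citet{GZ}, consistency in probability is equivalent to the Donsker property, and almost sure consistency requires in addition precisely that the centered envelope be square integrable. Recently \citet{LH} obtained an analogue of the first equivalence for resampling from fitted distributions. They assume a bounded envelope, and that the resampling law and the target law dominate each other up to constants. In our problem these two laws are mutually singular whenever $\|X\|$ has a continuous distribution. A symmetrized bootstrap for unknown reflections is studied by \citet{CCFH} under smoothness assumptions. We know of no earlier characterization of almost sure consistency for a symmetrized bootstrap.

\subsection{Contributions and outline}

Theorem \ref{main} in Section \ref{sec:sph} gives necessary and sufficient conditions for both modes of convergence, under the null hypothesis as well as under alternatives. None of the assumptions listed above is needed. We do not claim novelty for the sufficiency of the Donsker property for convergence in probability; the main new result is the almost sure criterion. Proposition \ref{examples} shows that the literal analogue of the Gin\'e--Zinn theorem is false here, and that neither of our two additional conditions can be dropped.

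Section \ref{sec:ell} treats elliptical symmetry. The results of \citet[Corollary 3.2 and Theorem 3.3]{ABH} concern the null hypothesis only, and require fourth moments, a continuous density and a bound on the marginal density. We show that fourth moments alone suffice, that they are necessary for tightness, and that the test is consistent under second moments.

All proofs are in the Appendix. We use Poissonization as in \citet{GZ}, and the self-bounding property of conditional Rademacher averages from \citet{BLM}. Our series condition is in the spirit of the criterion of \citet{Nag} for the strong law of large numbers. The new ingredient is a truncation over many scales, Lemma \ref{trunc}, which takes over the role of the second moment of the envelope.

\section{The bootstrap test for spherical symmetry}\label{sec:sph}

Let $X,X_1,X_2,\ldots$ be i.i.d.\ with an arbitrary law $P$ on $\RR^d$, and put $R=\|X\|$, $R_i=\|X_i\|$. Let $\cU$ be the uniform law on the unit sphere. We write
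\[
Kg(r)=\int g(rw)\,\cU(dw),\qquad Qg=\Ex\,Kg(R),\qquad Q_ng=\frac1n\sum_{i=1}^nKg(R_i).
\]
Thus $Q$ is the symmetrization of $P$, and $Q=P$ exactly when $X$ is spherically symmetric.

\subsection{The resampling scheme}

The bootstrap sample is $X_j^*=R_{I_j}W_j$, $j\le n$, where the $I_j$ are uniform on $\{1,\ldots,n\}$, the $W_j$ have law $\cU$, and all are independent of each other and of the data. Given the data, it is an i.i.d.\ sample from $Q_n$. With $\PP_n^*$ its empirical measure, set
\[
\GG_n^*=\sqrt n\,(\PP_n^*-Q_n).
\]
The symbols $\PP^*$ and $\Ex^*$ denote probability and expectation given the data.

Let $\cF\subset L_2(Q)$. Subtracting constants does not change $\GG_n^*$, so we normalize $Qf=0$ for $f\in\cF$, and define
\[
F=\sup_{f\in\cF}|f|,\qquad \bar F=\sup_{f\in\cF}|Kf|,\qquad h_k(r)=\cU\{w:F(rw)>2^{k/2}\}.
\]
So that $\GG_n^*$ is a bounded process, we assume that $F$ is finite and $KF(R)<\infty$ almost surely. This holds for every $Q$-Donsker class. We also make the usual measurability assumption that $\cF=\{f_t\}$, where $t$ ranges over a Suslin space and $(t,x)\mapsto f_t(x)$ is Borel. All suprema below are then universally measurable.

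We call $\cF$ a \emph{null class} if $Kf\equiv0$ for all $f\in\cF$. In that case $\GG_n^*=\sqrt n\,\PP_n^*$, which is the process studied by \citet{ABH}.

We say that the bootstrap is \emph{consistent in probability}, or \emph{almost surely consistent}, if there is a tight centered Gaussian element $\GG$ of $\ell^\infty(\cF)$ with covariance $Q(fg)$ such that the bounded Lipschitz distance between the conditional law of $\GG_n^*$ and the law of $\GG$ tends to zero in outer probability, or for almost all data sequences, respectively.

\subsection{Characterizing consistency}

Consider the following conditions.
\begin{itemize}
\item[(A)] $\cF$ is $Q$-Donsker.
\item[(B)] $\Ex\,\bar F(R)^2<\infty$.
\item[(C)] For every $\eps>0$,
\[
\sum_{k=1}^\infty\ \sup_{N\in\{1,2,\ldots\}}\Big[\frac{2^k}{N}\,\PP\Big(h_k(R)>\frac\eps N\Big)\Big]^N<\infty .
\]
\item[(C$'$)] For every $\eps>0$, $\ nQ_n(F>\eps\sqrt n)\to0$ almost surely.
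\end{itemize}
Condition (C$'$) says that no single bootstrap observation contributes on the scale $\sqrt n$, and (C) expresses this in terms of the law of $R$.

\begin{theorem}\label{main}
Let $P$ be any distribution on $\RR^d$.
\begin{itemize}
\item[(i)] The bootstrap is consistent in probability if and only if {\rm(A)} holds.
\item[(ii)] The bootstrap is almost surely consistent if and only if {\rm(A)}, {\rm(B)} and {\rm(C)} hold.
\end{itemize}
Under {\rm(A)}, conditions {\rm(C)} and {\rm(C$'$)} are equivalent.
\end{theorem}

Condition (B) is void for null classes. The following sufficient conditions are easy to check.

\begin{cor}\label{moments}
Assume {\rm(A)}. The bootstrap is almost surely consistent if $\Ex[KF(R)^2]<\infty$, and in particular if $QF^2<\infty$. For a null class it suffices that $\Ex\big[(K(F^p)(R))^{2/p}\big]<\infty$ for some $p>0$.
\end{cor}

VC-subgraph classes with a square-integrable envelope are Donsker, so this contains Theorem 2.4 of \citet{ABH}.

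The proof of Theorem \ref{main} uses no geometry. If each function is read as a function of the pair $(r,w)$, it applies verbatim whenever a bootstrap point is a measurable function of a resampled observation and of independent noise with a fixed law. This covers symmetrization over any compact group. Without noise we have $\bar F=F$, and Theorem \ref{main} and Corollary \ref{moments} give back the theorem of \citet{GZ}.

\subsection{Sharpness of the conditions}

Suppose that $R$ has a continuous distribution, and let $(a_k)$ be non-increasing with $1/k\le a_k\le1$. Choose disjoint Borel sets $A_k\subset(0,\infty)$ with $\PP(R\in A_k)=2^{-k}/(ka_k)$, and Borel subsets $C_k=-C_k$ of the sphere with $\cU(C_k)=a_k$. Define
\[
e_k(rw)=2^{k/2}\,\one_{A_k}(r)\one_{C_k}(w),\qquad o_k(rw)=e_k(rw)\operatorname{sign}(w_1).
\]

\begin{prop}\label{examples}
The classes $\{o_k\}$ and $\{e_k\}$ are $Q$-Donsker. Their common envelope $F_0=\sum_ke_k$ satisfies $QF_0^2=\infty$, and its law under $Q$ does not depend on $(a_k)$. The bootstrap is almost surely consistent
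\begin{itemize}
\item[(i)] for the null class $\{o_k\}$ if and only if $a_k\to0$;
\item[(ii)] for $\{e_k\}$ if and only if $\sum_ka_k/k<\infty$.
\end{itemize}
\end{prop}

For $a_k=1/k$ both classes are almost surely consistent, although the envelope is not square integrable. For $a_k=1$ the class $\{o_k\}$ violates only (C). For $a_k=1/(1+\log k)$ the class $\{e_k\}$ violates only (B). In particular, almost sure consistency of a Donsker class cannot be decided from the law of its envelope.

\subsection{Level and power}

Let $\PP_n$ be the empirical measure of the data, and write $\|\nu\|_\cH=\sup_{h\in\cH}|\nu h|$. The Kolmogorov--Smirnov statistic and its bootstrap $p$-value are $T_n=\sqrt n\,\|\PP_n\|_\cF$ and $\hat p_n=\PP^*(\|\GG_n^*\|_\cF\ge T_n)$.

\begin{cor}\label{tests}
Let $\cF$ be a null class satisfying {\rm(A)}. If $X$ is spherically symmetric and $Qf^2>0$ for some $f\in\cF$, then $\hat p_n$ is asymptotically uniform on $[0,1]$. If some $P$-integrable $f\in\cF$ has $Pf\neq0$, then $\hat p_n\to0$ in probability.
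\end{cor}

The corollary covers the class of \citet{ABH}, recalled in \eqref{eaton} below, when $\Ex\|X\|^2<\infty$. It also covers the null class of the functions $\sin(t^\top x)$ and $\cos(s^\top x)-\cos(t^\top x)$, $\|s\|=\|t\|\le r_0$, which underlies tests based on the characteristic function. This class is Donsker as soon as $\Ex\|X\|^b<\infty$ for some $b\in(0,2]$, because it is H\"older in the parameter with a constant proportional to $\|x\|^{b/2}$ \citep[Theorem 2.7.11]{vdVW}.

\section{Extensions to elliptical symmetry}\label{sec:ell}

Now let $X$ have mean $\mu$ and non-singular covariance matrix $\Sigma$. In this section $Q$ denotes the symmetrization of the law of $Y=\Sigma^{-1/2}(X-\mu)$. Let $\Theta$ be the set of all $\theta=(u,v,c)$ with $\|u\|=1$, $v\perp u$, $\|v\|\le1$ and $c\in\RR$, and put
\begin{equation}\label{eaton}
f_\theta(y)=v^\top y\,\one\{u^\top y\ge c\}.
\end{equation}
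These functions form a VC-subgraph null class, and $Y$ is spherically symmetric if and only if $\Ex f_\theta(Y)=0$ for all $\theta$ \citep[Lemma 2.1 and proof of Theorem 2.2]{ABH}.

With the empirical mean $\bar X_n$ and covariance matrix $\widehat\Sigma_n$, let
\[
\widehat X_i=\widehat\Sigma_n^{-1/2}(X_i-\bar X_n),\qquad \mathbb T_n(\theta)=n^{-1/2}\sum_{i=1}^nf_\theta(\widehat X_i),\qquad T_{n,e}=\sup_{\theta\in\Theta}|\mathbb T_n(\theta)|.
\]
We set $\mathbb T_n=0$ if $\widehat\Sigma_n$ is singular. As in \citet{KS} and \citet{ABH}, the bootstrap versions $\mathbb T_n^*$ and $T_{n,e}^*$ result from applying the same recipe, standardization included, to the points $\|\widehat X_{I_j}\|W_j$. The $p$-value is $\hat p_{n,e}=\PP^*(T_{n,e}^*\ge T_{n,e})$.

Let $V$ be one coordinate of a vector with law $Q$. Define $\Gamma(c)=\PP(V\ge c)$, $M(c)=\Ex[V\one\{V\ge c\}]$ and
\[
\psi_\theta(y)=v^\top y\,\big(\one\{u^\top y\ge c\}-\Gamma(c)-M(c)\,u^\top y\big).
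\]
The last two terms account for the drift found by \citet{ABH}. If $\Ex\|X\|^4<\infty$, let $\mathbb Z$ be the tight centered Gaussian process with covariance $Q(\psi_\theta\psi_{\theta'})$.

\begin{theorem}\label{ell}
Let $X$ have a non-singular covariance matrix.
\begin{itemize}
\item[(i)] Suppose that $\Ex\|X\|^4<\infty$. Then $T_{n,e}^*\Rightarrow\|\mathbb Z\|_\Theta$ conditionally on almost every data sequence. If $X$ is elliptically symmetric, then also $T_{n,e}\Rightarrow\|\mathbb Z\|_\Theta$, and $\hat p_{n,e}$ is asymptotically uniform. If $\PP(X=\mu)=0$, these two limits hold for the processes $\mathbb T_n^*$ and $\mathbb T_n$ in $\ell^\infty(\Theta)$, with limit $\mathbb Z$.
\item[(ii)] If $X$ is elliptically symmetric and $\Ex\|X\|^4=\infty$, then $T_{n,e}$ is not bounded in probability.
\item[(iii)] If $X$ is not elliptically symmetric, then $\hat p_{n,e}\to0$ in probability.
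\end{itemize}
\end{theorem}

No density is assumed, and the law of $X$ may be singular or have an atom at its center. We do not determine the level of the test in case (ii), and we do not treat the discretized statistics.

\section{Appendix: Proofs}

\subsection{Proofs for Section \ref{sec:sph}}

The letter $C$ denotes universal constants, and $\eps_i,\eps_{il}$ are independent Rademacher signs. Put
\[
\cF_\delta=\{f-g:\ f,g\in\cF,\ Q(f-g)^2<\delta^2\},\qquad \omega_n(\delta)=\Ex^*\big[\|\GG_n^*\|_{\cF_\delta}\wedge1\big].
\]
Throughout, $\cH$ is $\cF$ or $\cF_\delta$, so that $2F$ is an envelope, and $\cH\one_B=\{h\one_B:h\in\cH\}$. For i.i.d.\ $Z_i$ with law $Q$ let
\[
\gamma_m(\cH)=m^{-1/2}\,\Ex\Big\|\sum_{i\le m}\eps_i\delta_{Z_i}\Big\|_\cH,\qquad\gamma(\cH)=\limsup_m\gamma_m(\cH).
\]
We use four known facts.

\smallskip
\noindent(F1) Under (A) we have $t^2Q(F>t)\to0$ as $t\to\infty$, $\sup_m\gamma_m(\cF)<\infty$, and $\gamma(\cF_\delta)\to0$ as $\delta\to0$ \citep[Lemmas 2.3.6, 2.3.9 and 2.3.11]{vdVW}. The first property gives $t\,Q(F\one_{F>t})\to0$ and $2^k\Ex h_k(R)\to0$.

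\smallskip
\noindent(F2) For $g\in L_2(Q)$, the strong law applies to $Q_ng$, $Q_ng^2$ and $Q_n(g^2\one_{|g|>t})$. By Lindeberg's theorem, each finite-dimensional conditional law of $\GG_n^*$ therefore has the required limit almost surely. Approximation by finite nets, as in \citet[proof of Theorem 2.9.6]{vdVW}, shows that under (A) the conditions
\begin{equation}\label{modulus}
\lim_{\delta\to0}\limsup_n\Ex\,\omega_n(\delta)=0,\qquad\qquad \lim_{\delta\to0}\limsup_n\omega_n(\delta)=0\quad\text{a.s.}
\end{equation}
imply consistency in probability and almost sure consistency, respectively. Conversely, if $\GG$ is tight, then $\cF$ is totally bounded in $L_2(Q)$ and $\GG$ has uniformly continuous paths \citep[Example 1.5.10]{vdVW}. So each mode of consistency implies total boundedness and the corresponding condition in \eqref{modulus}. The second condition implies the first by Fatou's lemma.

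\smallskip
\noindent(F3) Let $\Phi\ge0$ be a function of finitely many independent variables, and let $\Phi^{(i)}$ not depend on the $i$th one. Suppose that $0\le\Phi-\Phi^{(i)}\le b$ and $\sum_i(\Phi-\Phi^{(i)})\le\Phi$. Then $\Ex e^{\Phi/b}\le e^{(e-1)\Ex\Phi/b}$ \citep[Theorem 6.12]{BLM}, and hence
\[
\PP(\Phi>2\Ex\Phi+t)\le e^{-t/b}.
\]
This applies in particular to sums of independent variables with values in $[0,b]$.

\smallskip
\noindent(F4) The norm of a tight centered Gaussian element that is not almost surely zero has a continuous distribution function \citep{Tsi}.

\medskip
Let $N_i$ be Poisson variables with mean one and let $W_{il}$ have law $\cU$, all independent of each other, of the signs and of the data. Put $\xi_i=\sum_{l\le N_i}\eps_{il}\,\delta_{R_iW_{il}}$.

\begin{lemma}\label{poisson}
For every measurable set $B$,
\[
\Ex^*\|\GG_n^*\|_{\cH\one_B}\le Cn^{-1/2}\,\Ex^*\Big\|\sum_{i\le n}\xi_i\Big\|_{\cH\one_B}.
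\]
Under {\rm(A)}, $\ \limsup_n\sup_Bn^{-1/2}\,\Ex\|\sum_{i\le n}\xi_i\|_{\cH\one_B}\le C\gamma(\cH)$.
\end{lemma}

\begin{proof}
Let $\phi(m)=\Ex^*\|\sum_{j\le m}\eps_j\delta_{X_j^*}\|_{\cH\one_B}$, for $m$ independent draws from $Q_n$. By symmetrization, $\Ex^*\|\GG_n^*\|_{\cH\one_B}\le2n^{-1/2}\phi(n)$. If $N$ is an independent Poisson variable with mean $n$, then $\Ex^*\phi(N)=\Ex^*\|\sum_{i\le n}\xi_i\|_{\cH\one_B}$. The first claim follows because $\phi$ is non-decreasing and $\inf_n\PP(N\ge n)>0$.

For the second claim, the contraction principle removes $\one_B$. Let $\nu_{nl}=\#\{i\le n:N_i\ge l\}$. For fixed $l$ the points $R_iW_{il}$ are i.i.d.\ with law $Q$, so
\[
n^{-1/2}\,\Ex\Big\|\sum_{i\le n}\xi_i\Big\|_\cH\le\sum_{l\ge1}\Ex\big[(\nu_{nl}/n)^{1/2}\gamma_{\nu_{nl}}(\cH)\big].
\]
The $l$th term is at most $\PP(N_1\ge l)^{1/2}\sup_m\gamma_m(\cH)$, which is summable in $l$. Its upper limit is at most $\PP(N_1\ge l)^{1/2}\gamma(\cH)$.
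\end{proof}

For a function $g\ge0$ write
\[
\kappa_m(g)=\sup_{N\ge1}\big[2^mN^{-1}\PP(g(R)>1/N)\big]^N.
\]
Condition (C) states that $\sum_k\kappa_k(h_k/\eps)<\infty$ for all $\eps>0$.

\begin{lemma}\label{large}
If $\ell\ge1$ and $\kappa_m(g)\le e^{-\ell}$, then for every integer $j\ge0$,
\[
\PP\Big(\sum_{i\le2^{m+j}}g(R_i)\,\one\{4(j+1)/\ell<g(R_i)\le1\}>12(j+1)\Big)\le e^{-(j+1)\ell}.
\]
\end{lemma}

\begin{proof}
For $1/\ell\le x\le1$ take $N=\lceil1/x\rceil\le2/x\le2\ell$. Then
\[
2^m\,\PP(g(R)>x)\le Ne^{-\ell/N}\le2\ell e^{-\ell x/2}.
\]
Let $b=4(j+1)/\ell$ and $\lambda=\ell/4$. We may assume $b<1$. Integration by parts gives
\[
2^m\,\Ex\big[e^{\lambda g(R)}\one\{b<g(R)\le1\}\big]\le2\ell e^{-\ell b/4}+\int_b^\infty2\ell\lambda e^{-\ell x/4}dx=4\ell e^{-(j+1)}.
\]
The sum $S$ in the statement therefore satisfies $\log\Ex e^{\lambda S}\le2^j\cdot4\ell e^{-(j+1)}\le2\ell$. By Markov's inequality, the probability is at most $e^{2\ell-3(j+1)\ell}\le e^{-(j+1)\ell}$.
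\end{proof}

\begin{lemma}\label{series}
Let $g_k\ge0$ satisfy $2^k\Ex g_k(R)\to0$, and put $S_k=\sum_{i\le2^k}g_k(R_i)$. The following are equivalent:
\begin{itemize}
\item[(a)] $\sum_k\kappa_k(g_k/\eps)<\infty$ for all $\eps>0$;
\item[(b)] $\sum_k\PP(S_k>\eps)<\infty$ for all $\eps>0$;
\item[(c)] $S_k\to0$ almost surely.
\end{itemize}
They hold if $\sum_k2^k\,\Ex(g_k(R)\wedge1)^q<\infty$ for some $q\ge1$.
\end{lemma}

\begin{proof}
Fix $\eps>0$, put $g=g_k/\eps$, and let $k$ be so large that $2^k\Ex g(R)\le1/4$. With $p_N=\PP(g(R)>1/N)$, Markov's inequality gives $2^kp_N/N\le1/4$ for all $N$.

Assume (a), and let $\ell_k=\min\{k,-\log\kappa_k(g_k/\eps)\}$. Then $\sum_ke^{-\ell_k}<\infty$, and $\ell_k\ge1$ for large $k$. Each of the following statements about the values $g(R_i)$, $i\le2^k$, fails with probability at most $e^{-\ell_k}$.
\begin{itemize}
\item No value exceeds $1$. This is the term $N=1$ in $\kappa_k$.
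\item The values in $(4/\ell_k,1]$ sum to at most $12$, by Lemma \ref{large} with $j=0$.
\item The values in $[0,4/\ell_k]$ sum to at most $5$, by (F3).
\end{itemize}
Hence $\PP(S_k>17\eps)\le3e^{-\ell_k}$, which proves (b). By the Borel--Cantelli lemma, (b) implies (c).

Assume (c). The sums $S_k'=\sum_{2^{k-1}<i\le2^k}g_k(R_i)$ are independent, so $\sum_k\PP(S_k'>\eps/8)<\infty$. For $N\le2^k$, form $N$ disjoint groups of $s=\lfloor2^{k+2}/N\rfloor$ indices in $\{1,\ldots,2^{k+2}\}$. Since $sp_N\le1$, each group contains an $i$ with $g(R_i)>1/N$ with probability at least $1-e^{-sp_N}\ge sp_N/2\ge2^kp_N/N$. Therefore
\[
(2^kp_N/N)^N\le\PP\Big(\sum_{i\le2^{k+2}}g_k(R_i)>\eps\Big)\le8\,\PP(S_k'>\eps/8).
\]
For $N>2^k$ the left side is at most $4^{-2^k}$. This proves (a).

For the last claim we may take $\eps\le1$. Markov's inequality then gives
\[
(2^kp_N/N)^N\le4^{1-N}N^{q-1}\eps^{-q}\,2^k\,\Ex(g_k(R)\wedge1)^q,
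\]
and $4^{1-N}N^{q-1}$ is bounded in $N$.
\end{proof}

The next lemma splits the range of $F$ below a multiple of $2^{k/2}$ into two parts. The first is negligible in total. On the second, each single radius has so little influence that (F3) yields a summable bound.

\begin{lemma}\label{trunc}
Assume {\rm(C)} and let $\eta>0$. There is an integer $J\ge0$ such that, with $\tau_k=2^{(k-J)/2}$, the following holds. For large $k$ there are deterministic partitions $\{F\le\tau_k\}=B_k\cup G_k$ and numbers $\Lambda_k>0$ with $\sum_ke^{-\Lambda_k}<\infty$ such that
\begin{align}
\limsup_k\ 2^{-k/2}\sum_{i\le2^k}K(F\one_{B_k})(R_i)&\le\eta\quad\text{a.s.},\label{bad}\\
\sup_r\ 2^{-k/2}K(F\one_{G_k})(r)&\le\eta/\Lambda_k .\label{good}
\end{align}
\end{lemma}

\begin{proof}
Let $\ell_m=\min\{m,-\log\kappa_m(h_m)\}$, and choose $m_0$ such that $\ell_m\ge1$ for $m\ge m_0$. By (C),
\begin{equation}\label{double}
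\sum_{m\ge m_0}\sum_{j\ge0}e^{-(j+1)\ell_m}\le2\sum_{m\ge m_0}e^{-\ell_m}<\infty.
\end{equation}
Hence $\Lambda_k=\min_{m_0\le m\le k}(k-m+1)\ell_m$ satisfies $\sum_ke^{-\Lambda_k}<\infty$. Also $\Lambda_k\le\ell_k\le k$. Choose $J$ such that $\sum_{j>J}12(j+1)^22^{(1-j)/2}\le\eta$.

Let $D_m=\{2^{m/2}<F\le2^{(m+1)/2}\}$ and write $j=k-m$. Then
\begin{equation}\label{level}
2^{-k/2}K(F\one_{D_m})\le2^{(1-j)/2}h_m .
\end{equation}
Define
\[
B_k=\bigcup_{m_0\le m<k-J}\big\{rw\in D_m:\ h_m(r)>4(j+1)/\ell_m\big\},\qquad G_k=\{F\le\tau_k\}\setminus B_k.
\]
Apply Lemma \ref{large} to $g=h_m\le1$. By \eqref{double}, almost surely the event in that lemma occurs for only finitely many pairs $(m,j)$, and so for no pair with $m+j$ large. By \eqref{level}, the sum in \eqref{bad} is then eventually at most $\sum_{j>J}12(j+1)2^{(1-j)/2}\le\eta$.

Next, $1/\ell_m\le(j+1)/\Lambda_k$. So \eqref{level} gives, for all $r$,
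\[
2^{-k/2}K(F\one_{G_k})(r)\le2^{(m_0-k)/2}+\frac1{\Lambda_k}\sum_{j>J}4(j+1)^22^{(1-j)/2}\le2^{(m_0-k)/2}+\frac\eta{3\Lambda_k}.
\]
Since $\Lambda_k\le k$, this proves \eqref{good} for large $k$.
\end{proof}

From now on, $k$ and $n$ are linked by $2^{k-1}<n\le2^k$.

\begin{lemma}\label{truncproc}
Assume {\rm(A)} and {\rm(C)}, and let $\eta,\tau_k$ be as in Lemma \ref{trunc}. Then almost surely
\[
\limsup_n\Ex^*\|\GG_n^*\|_{\cH\one_{F\le\tau_k}}\le C\big(\gamma(\cH)+\eta\big).
\]
\end{lemma}

\begin{proof}
We have $\Ex^*\|\GG_n^*\|_{\cH\one_{B_k}}\le4\sqrt n\,Q_n(F\one_{B_k})$, which has upper limit at most $C\eta$ by \eqref{bad}. Given the data, the $\xi_i$ are independent and symmetric. By Lemma \ref{poisson} and Jensen's inequality,
\[
\Ex^*\|\GG_n^*\|_{\cH\one_{G_k}}\le C\Phi_k,\qquad\text{where}\quad\Phi_k=2^{-k/2}\,\Ex^*\Big\|\sum_{i\le2^k}\xi_i\Big\|_{\cH\one_{G_k}}.
\]
The variable $\Phi_k$ is a function of $R_1,\ldots,R_{2^k}$. Define $\Phi_k^{(i)}$ by omitting $\xi_i$. Jensen's inequality, the triangle inequality and \eqref{good} give
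\[
0\le\Phi_k-\Phi_k^{(i)}\le2\cdot2^{-k/2}K(F\one_{G_k})(R_i)\le2\eta/\Lambda_k .
\]
The identity $\sum_i\sum_{i'\ne i}\xi_{i'}=(2^k-1)\sum_i\xi_i$ gives $(2^k-1)\Phi_k\le\sum_i\Phi_k^{(i)}$, that is, $\sum_i(\Phi_k-\Phi_k^{(i)})\le\Phi_k$. By (F3),
\[
\PP(\Phi_k>2\Ex\Phi_k+2\eta)\le e^{-\Lambda_k}.
\]
The right side is summable, and $\limsup_k\Ex\Phi_k\le C\gamma(\cH)$ by Lemma \ref{poisson}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Step 1: under {\rm(A)}, conditions {\rm(C)} and {\rm(C$'$)} are equivalent.}
By (F1), Lemma \ref{series} applies to $g_k=h_k$. Condition (C$'$) with $n=2^k$ and $\eps=1$ is statement (c) of that lemma, so it implies (C). Conversely, (C) implies statement (b). Splitting the sum into $2^J$ blocks then shows that $\sum_{i\le2^k}h_{k-J}(R_i)\to0$ almost surely for every fixed $J$. This sum dominates $nQ_n(F>\eps\sqrt n)$ if $2^{(1-J)/2}\le\eps$.

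\medskip
\emph{Step 2: sufficiency in {\rm(i)}.}
Lemma \ref{poisson} gives $\limsup_n\Ex\,\omega_n(\delta)\le C\gamma(\cF_\delta)$. Now apply (F1) and (F2).

\medskip
\emph{Step 3: sufficiency in {\rm(ii)}.}
Fix $\eta>0$, take $\tau_k,B_k,G_k,\Lambda_k$ from Lemma \ref{trunc}, and let
\[
c_n=\sqrt n\,\sup_{f\in\cF}\big|Q_n(f\one_{F>\tau_k})\big|.
\]
The event $E_n=\{\max_jF(X_j^*)\le\tau_k\}$ satisfies $\PP^*(E_n^c)\le nQ_n(F>\tau_k)\to0$ almost surely, by (C$'$). On $E_n$,
\begin{equation}\label{split}
\GG_n^*f=\GG_n^*(f\one_{F\le\tau_k})-\sqrt n\,Q_n(f\one_{F>\tau_k}),\qquad f\in\cF.
\end{equation}
By Lemma \ref{truncproc}, almost surely
\begin{equation}\label{almost}
\limsup_n\omega_n(\delta)\le C\big(\gamma(\cF_\delta)+\eta\big)+2\limsup_nc_n.
\end{equation}

To bound $c_n$, put
\[
s_k=2^{-k/2}\sup_{f\in\cF}|K(f\one_{F>\tau_k})|,\qquad t_k=2^{-k/2}K(F\one_{F>\tau_k}).
\]
Then $c_n\le\sqrt2\sum_{i\le2^k}s_k(R_i)$ and $s_k\le t_k$, and $2^k\Ex t_k(R)\to0$ by (F1). Writing $f\one_{F>\tau_k}=f-f\one_{G_k}-f\one_{B_k}$ and using \eqref{good}, we obtain
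\[
s_k\le t_k\wedge(2^{-k/2}\bar F)+t_k\wedge(\eta/\Lambda_k)+2^{-k/2}K(F\one_{B_k}).
\]
We sum each of the three terms over $R_1,\ldots,R_{2^k}$.
\begin{itemize}
\item The first sum tends to zero almost surely by Lemma \ref{series} with $q=3$. Here we use (B) and the bound $\sum_k2^k\big((2^{-k/2}y)\wedge1\big)^3\le Cy^2$ for $y\ge0$.
\item By (F3), the second sum exceeds $2^{k+1}\Ex t_k(R)+\eta$ with probability at most $e^{-\Lambda_k}$. So its upper limit is at most $\eta$ almost surely.
\item The third sum has upper limit at most $\eta$ by \eqref{bad}.
\end{itemize}
Thus $\limsup_nc_n\le C\eta$ almost surely. Letting $\eta$ and $\delta$ tend to zero along sequences in \eqref{almost} gives the second condition in \eqref{modulus}.

\medskip
\emph{Step 4: necessity of {\rm(A)}.}
By (F2), either mode of consistency implies total boundedness and the first condition in \eqref{modulus}. Let $X_j^{**}=R_{I_j'}W_j'$ be a second bootstrap sample, conditionally independent of the first, and set
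\[
\Delta_n=n^{-1/2}\sum_{j\le n}\big(\delta_{X_j^*}-\delta_{X_j^{**}}\big).
\]
This is a difference of two conditionally independent copies of $\GG_n^*$, so
\begin{equation}\label{delta}
\PP^*(\|\Delta_n\|_{\cF_\delta}>t)\le2\omega_n(\delta)/t,\qquad0<t\le1.
\end{equation}

Take $n=8m$. Count the indices $i$ that occur exactly once among the $I_j$ and never among the $I_j'$. This number has mean $n(1-1/n)^{2n-1}\sim e^{-2}n$, and variance $O(n)$ by the Efron--Stein inequality. Note that $e^{-2}>1/8$. So with probability tending to one there are at least $m$ such indices, and at least $m$ with the roles of $I$ and $I'$ exchanged.

Condition on all the $I_j$ and $I_j'$, but not on the data, and select $m$ indices of each kind. The corresponding $2m$ points are i.i.d.\ with law $Q$ and independent of all other bootstrap points. Thus $\Delta_n$ is the sum of $8^{-1/2}(\GG_m-\GG_m')$ and an independent remainder, where $\GG_m,\GG_m'$ are independent empirical processes under $Q$. For symmetric $S$ independent of $S'$ we have $\PP(\|S\|>t)\le2\PP(\|S+S'\|>t)$. Together with \eqref{delta} this gives
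\[
\lim_{\delta\to0}\limsup_m\PP(\|\GG_m-\GG_m'\|_{\cF_\delta}>t)=0\qquad\text{for all }t>0.
\]
Conditioning on $\GG_m$ and applying Chebyshev's inequality to $\GG_m'$ yields
\[
(1-\delta^2/t^2)\,\PP(\|\GG_m\|_{\cF_\delta}>2t)\le\PP(\|\GG_m-\GG_m'\|_{\cF_\delta}>t).
\]
So $\GG_m$ is asymptotically equicontinuous, and (A) holds.

\medskip
\emph{Step 5: necessity of {\rm(C)}.}
Assume almost sure consistency. Let $0<\eps\le1$ and $F_\delta=\sup_{h\in\cF_\delta}|h|\le2F$, and put
\[
\pi_n=\PP^*\big(\|\delta_{X_1^*}-\delta_{X_1^{**}}\|_{\cF_\delta}>\eps\sqrt n\big)\ge Q_n(F_\delta>2\eps\sqrt n)\,Q_n(F_\delta\le\eps\sqrt n).
\]
The last factor tends to one almost surely by the strong law. L\'evy's inequality for the largest of independent symmetric summands and \eqref{delta} give
\[
1-e^{-n\pi_n}\le1-(1-\pi_n)^n\le2\,\PP^*(\|\Delta_n\|_{\cF_\delta}>\eps)\le4\omega_n(\delta)/\eps .
\]
By \eqref{modulus}, $\lim_{\delta\to0}\limsup_nnQ_n(F_\delta>2\eps\sqrt n)=0$ almost surely.

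By total boundedness, $F\le F_\delta+F'$, where $F'\in L_2(Q)$ is the maximum of $|f|$ over a finite $\delta$-net. The strong law gives
\[
nQ_n(F'>\eps\sqrt n)\le\eps^{-2}Q_n\big(F'^2\one_{F'>\eps\sqrt n}\big)\to0\quad\text{a.s.}
\]
Hence $nQ_n(F>3\eps\sqrt n)\to0$ almost surely. This is (C$'$), and (C) follows from Steps 4 and 1.

\medskip
\emph{Step 6: necessity of {\rm(B)}.}
Almost sure consistency gives (A), (C) and (C$'$), so Lemma \ref{truncproc} and \eqref{split} are available with $\eta=1$. For almost every data sequence, both $\|\GG_n^*\|_\cF$ and $\|\GG_n^*\|_{\cF\one_{F\le\tau_k}}$ are bounded in $\PP^*$-probability, and $\PP^*(E_n)\to1$. By \eqref{split}, $c_n=O(1)$ almost surely.

For even $n\ge4$, the integers $n-1$ and $n$ belong to the same $k$. Subtracting $(n-1)Q_{n-1}$ from $nQ_n$ gives
\[
\bar F(R_n)\le\tau_k+\sup_{f\in\cF}|K(f\one_{F>\tau_k})(R_n)|\le\tau_k+\sqrt n\,(c_n+c_{n-1})=O(\sqrt n)\quad\text{a.s.}
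\]
If $\Ex\bar F(R)^2=\infty$, then $\sum_{n\text{ even}}\PP(\bar F(R_n)>t\sqrt n)=\infty$ for every $t$. By the second Borel--Cantelli lemma this contradicts the last display.
\end{proof}

\begin{proof}[Proof of Corollary \ref{moments}]
By Jensen's inequality we may assume $p\le2$. With $q=2/p\ge1$,
\[
\sum_k2^kh_k^q\le\Big(\sum_k2^{kp/2}h_k\Big)^q\le\big(C_p\,K(F^p)\big)^q,
\]
where $C_p$ depends only on $p$. So the mixed moment condition implies (C) by Lemma \ref{series}. For $p=1$ it also implies (B), since $\bar F\le KF$. Finally, $(KF)^2\le K(F^2)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{examples}]
We have $Q(F_0=2^{k/2})=2^{-k}/k$, which gives the claims on $F_0$. Let $g_k$ be $e_k$ or $o_k$, and let $\GG_n$ be the empirical process under $Q$. Since $Qg_k^2=1/k$ and $Qg_k^4=2^k/k$,
\[
\sum_{k\ge k_0,\ 2^k\le n}\Ex(\GG_ng_k)^4\le\sum_{k\ge k_0}\frac3{k^2}+\frac{16}n\sum_{2^k\le n}\frac{2^k}k,\qquad
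\Ex\sup_{2^k>n}|\GG_ng_k|\le2\sqrt n\sum_{2^k>n}\frac{2^{-k/2}}k.
\]
Both bounds tend to zero if first $n\to\infty$ and then $k_0\to\infty$. So both classes are Donsker.

For $\{o_k\}$, condition (B) is void and $h_k=\sum_{l>k}a_l\one_{A_l}$. Hence $2^k\Ex h_k(R)\le1/k$, and each bracket in (C) is at most $1/(\eps k)$. If $a_k\to0$, the bracket with $N=1$ vanishes for large $k$, so the terms of the series are eventually at most $(\eps k)^{-2}$. If $\lim a_k>\eps>0$, the bracket with $N=1$ is at least $1/(2k+2)$, and the series diverges. This proves (i).

Centering the $e_k$ changes $F$ and $\bar F$ by at most one, which affects neither (C$'$) nor (B). So (C$'$) again holds if and only if $a_k\to0$. Condition (B) reads $\sum_k2^ka_k^2\,\PP(R\in A_k)=\sum_ka_k/k<\infty$, and this forces $a_k\to0$ by monotonicity. This proves (ii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{tests}]
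Under the null hypothesis $T_n\Rightarrow\|\GG\|_\cF$. By Theorem \ref{main}(i) and (F4), the conditional distribution function of $\|\GG_n^*\|_\cF$ converges uniformly, in probability, to the continuous distribution function of $\|\GG\|_\cF$. This gives the first claim. For the second, $T_n\ge\sqrt n\,|\PP_nf|\to\infty$ almost surely, while $\|\GG_n^*\|_\cF$ is bounded in probability by Theorem \ref{main}(i).
\end{proof}

\subsection{Proofs for Section \ref{sec:ell}}

Densities can be avoided by moving the standardization from the observations to the index set. Consider a sample with empirical measure $\PP_n$, mean $m$ and non-singular covariance matrix $\widehat\Sigma$. Put
\begin{equation}\label{Zn}
Z_n(\theta)=\sqrt n\,\PP_n\Big[\Big(v-\frac{v^\top\widehat\Sigma u}{u^\top\widehat\Sigma u}\,u\Big)^{\!\top}(y-m)\,\one\{u^\top y\ge c\}\Big].
\end{equation}
Given $\theta$, let
\[
u'=\frac{\widehat\Sigma^{-1/2}u}{\|\widehat\Sigma^{-1/2}u\|},\qquad c'=\frac{c+u^\top\widehat\Sigma^{-1/2}m}{\|\widehat\Sigma^{-1/2}u\|},
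\]
and let $v'$ be the projection of $a=\widehat\Sigma^{-1/2}v$ onto $u'^\perp$. Since $a^\top\widehat\Sigma u'=0$, we have $a=v'-(v'^\top\widehat\Sigma u'/u'^\top\widehat\Sigma u')u'$. Therefore
\begin{equation}\label{repar}
\mathbb T_n(\theta)=Z_n(u',v',c').
\end{equation}
The map $(u,c)\mapsto(u',c')$ is bijective, and for fixed $u$ the map $v\mapsto v'$ is a linear bijection from $u^\perp$ to $u'^\perp$. If $\widehat\Sigma\to I$ in probability, then $\|v'-v\|\le o_\PP(1)\|v\|$ uniformly. As $Z_n$ is linear in $v$, it follows that
\begin{equation}\label{supZ}
T_{n,e}=(1+o_\PP(1))\,\|Z_n\|_\Theta .
\end{equation}

\begin{lemma}\label{array}
Let $L_n,L$ be laws on $[0,\infty)$ with second moment $d$, and suppose that $L_n\to L$ in the Wasserstein distance of order $p$. Compute $\mathbb T_n$ and $T_{n,e}$ from i.i.d.\ spherically symmetric vectors $Y_{n1},\ldots,Y_{nn}$ whose lengths have law $L_n$. Let $Q$ be the spherically symmetric law with radial law $L$.
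\begin{itemize}
\item[(a)] If $p=2$, then $T_{n,e}=o_\PP(\sqrt n)$.
\item[(b)] If $p=4$, then $T_{n,e}\Rightarrow\|\mathbb Z\|_\Theta$. If also $L(\{0\})=0$, then $\mathbb T_n\Rightarrow\mathbb Z$ in $\ell^\infty(\Theta)$.
\end{itemize}
\end{lemma}

\begin{proof}
The $Y_{ni}$ have mean zero and covariance $I$. Let $\Gamma_n,M_n$ be the analogues of $\Gamma,M$ for their law, let $\GG_n$ be their empirical process, and put
\[
D_n=n^{-1/2}\sum_iY_{ni},\qquad S_n=n^{-1/2}\sum_i(Y_{ni}Y_{ni}^\top-I).
\]
Uniform integrability of $\|Y_{n1}\|^2$ gives $S_n=o_\PP(\sqrt n)$, so $\widehat\Sigma\to I$ in probability. The functions $\one\{u^\top y\ge c\}$ and the functions $a^\top y\,\one\{u^\top y\ge c\}$, $\|a\|\le1$, form VC-subgraph classes with envelopes $1$ and $\|y\|$. By \citet[Theorem 2.14.1]{vdVW}, the supremum of $|\GG_n|$ over them is $O_\PP(1)$. Hence \eqref{Zn} gives, uniformly in $\theta$,
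\begin{equation}\label{expand}
Z_n(\theta)=\GG_nf_\theta-\Gamma_n(c)\,v^\top D_n-\big(M_n(c)+o_\PP(1)\big)\,v^\top S_nu+o_\PP(1).
\end{equation}
Together with \eqref{supZ}, this proves (a).

For (b), construct $Y_{ni}=\rho_{ni}W_i$ and $Y_i=\rho_iW_i$. Here the pairs $(\rho_{ni},\rho_i)$ are i.i.d., independent of the $W_i$, have marginals $L_n$ and $L$, and satisfy $\Ex(\rho_{n1}-\rho_1)^4\to0$. A tilde marks quantities computed from the $Y_i$. Computing variances shows that $D_n-\tilde D_n$ and $S_n-\tilde S_n$ are $o_\PP(1)$. For $\|a\|\le1$,
\begin{multline*}
\big|a^\top Y_{n1}\one\{u^\top Y_{n1}\ge c\}-a^\top Y_1\one\{u^\top Y_1\ge c\}\big|\\
\le|\rho_{n1}-\rho_1|+\rho_1\one\{|u^\top Y_1-c|\le|\rho_{n1}-\rho_1|\}.
\end{multline*}
The finite measure $B\mapsto\Ex[\rho_1^2\one\{u^\top Y_1\in B\}]$ does not depend on $u$, and it has no atoms because $d\ge2$. So the right side tends to zero in $L_2$, uniformly in $u$ and $c$. Taking $a=u$ shows that $M_n\to M$ uniformly.

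Now take $a=v$. The class of functions $(y,y')\mapsto f_\theta(y)-f_\theta(y')$ has polynomial uniform covering numbers and envelope $H=\|y\|+\|y'\|$. Corollary 5.1 of \citet{CCK} bounds the expected supremum of the empirical process over such a class by a constant times
\[
\sigma\sqrt{\log(A\|H\|_2/\sigma)}+n^{-1/2}\big\|\max_{i\le n}H_i\big\|_2\log(A\|H\|_2/\sigma).
\]
Here $\sigma\le\|H\|_2$ is any bound on the $L_2$-norms of the functions, and $A$ and the constant depend only on the covering bound. In our case $\sqrt d\le\|H\|_2\le2\sqrt d$ and $\|\max_iH_i\|_2\le n^{1/4}\|H\|_4=O(n^{1/4})$. Any fixed small $\sigma$ is admissible for large $n$. It follows that $\sup_\theta|\GG_nf_\theta-\tilde\GG_nf_\theta|=o_\PP(1)$.

Put $U_n(\theta)=\tilde\GG_nf_\theta-M(c)\,v^\top\tilde S_nu$. We have shown that, uniformly in $\theta$,
\begin{equation}\label{two}
Z_n(\theta)=U_n(\theta)-\Gamma_n(c)\,v^\top\tilde D_n+o_\PP(1),\qquad\text{while}\qquad\tilde\GG_n\psi_\theta=U_n(\theta)-\Gamma(c)\,v^\top\tilde D_n .
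\end{equation}
The class $\{\psi_\theta\}$ is $Q$-Donsker, because it lies in the sum of $\{f_\theta\}$ and a bounded set of quadratic polynomials. Thus $\tilde\GG_n\psi_\theta\Rightarrow\mathbb Z$.

The function $\Gamma$ is continuous except possibly at $0$, so $\Gamma_n\to\Gamma$ uniformly on $\{|c|\ge\delta\}$ for each $\delta>0$. To handle $|c|\le\delta$, let
\[
\zeta_n(\delta)=\sup_{u,v,\,|c|\le\delta}|U_n(u,v,c)-U_n(u,v,0)|.
\]
The function $M$ is continuous, and $f_{(u,v,c)}\to f_{(u,v,0)}$ in $L_2(Q)$ as $c\to0$, uniformly in $u,v$. By asymptotic equicontinuity, $\zeta_n(\delta)\to0$ in probability as first $n\to\infty$ and then $\delta\to0$. For any monotone function $\chi$ and $|c|\le\delta$, the value $\chi(c)$ lies between $\chi(-\delta)$ and $\chi(\delta)$. Convexity of the absolute value therefore gives
\[
\sup_{\Theta}\big|U_n(\theta)-\chi(c)v^\top\tilde D_n\big|\le\sup_{\Theta\cap\{|c|\ge\delta\}}\big|U_n(\theta)-\chi(c)v^\top\tilde D_n\big|+2\zeta_n(\delta).
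\]
Apply this to $\chi=\Gamma_n$ and to $\chi=\Gamma$. By \eqref{two}, $\|Z_n\|_\Theta-\sup_\theta|\tilde\GG_n\psi_\theta|=o_\PP(1)$, and \eqref{supZ} gives $T_{n,e}\Rightarrow\|\mathbb Z\|_\Theta$.

If $L(\{0\})=0$, then $\Gamma_n\to\Gamma$ uniformly on $\RR$, so $Z_n\Rightarrow\mathbb Z$ by \eqref{two}. Moreover, $\theta\mapsto\psi_\theta\in L_2(Q)$ is then continuous on the compact set where $\|v\|\le2$ and $c\in[-\infty,\infty]$. On this set $(u',v',c')$ approaches $\theta$ uniformly, in probability. Asymptotic equicontinuity and \eqref{repar} give $\mathbb T_n\Rightarrow\mathbb Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ell}]
Standardizing the $X_i$ or the $Y_i=\Sigma^{-1/2}(X_i-\mu)$ gives the same points up to an orthogonal matrix $O_n$, and $O_n\to I$ almost surely. This leaves $T_{n,e}$ and the lengths $\|\widehat X_i\|$ unchanged. It replaces $\mathbb T_n(u,v,c)$ by $\mathbb T_n(O_n^\top u,O_n^\top v,c)$, which does not affect a limit with uniformly continuous paths. So we may assume $\mu=0$ and $\Sigma=I$.

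Let $L$ be the law of $\|X\|$, and let $\widehat L_n$ be the empirical law of the $\|\widehat X_i\|$. For large $n$ the second moment of $\widehat L_n$ is exactly $d$. Also
\[
\big|\|\widehat X_i\|-\|X_i\|\big|\le\|\widehat\Sigma_n^{-1/2}-I\|\,\|X_i\|+\|\widehat\Sigma_n^{-1/2}\bar X_n\|.
\]
Hence $\widehat L_n\to L$ almost surely in the Wasserstein distance of order $p\in\{2,4\}$, provided $\Ex\|X\|^p<\infty$.

(i) Apply Lemma \ref{array}(b) to the bootstrap sample, with $L_n=\widehat L_n$. Under the null hypothesis, apply it also to the data, with $L_n=L$. The claim on $\hat p_{n,e}$ follows as in Corollary \ref{tests}, once we know that $\mathbb Z\ne0$. Take $c=0$ and $\|v\|=1$. Since $M(0)>0$, the second factor of $\psi_\theta(y)$ vanishes for at most two values of $u^\top y$. Away from the origin, $Q$ gives no mass to hyperplanes, so $Q\psi_\theta^2>0$.

(ii) Use \eqref{supZ} and \eqref{expand} with $L_n=L$, $c=0$, and $u,v$ the first two coordinate vectors. Since $M(0)>0$, tightness of $T_{n,e}$ would imply tightness of $n^{-1/2}\sum_iX_{i1}X_{i2}$, where $X_{i1},X_{i2}$ are the first two coordinates of $X_i$. Tightness of such normalized sums of i.i.d.\ variables forces a finite second moment \citep[Section 10.1]{LT}. But $\Ex[X_{11}^2X_{12}^2]=\Ex\|X\|^4/(d(d+2))=\infty$.

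(iii) There is a $\theta$ with $Pf_\theta\ne0$. For this $\theta$, \eqref{Zn} and the law of large numbers give $Z_n(\theta)/\sqrt n\to Pf_\theta$. By \eqref{supZ}, $T_{n,e}\ge\sqrt n\,|Pf_\theta|/2$ with probability tending to one. By Lemma \ref{array}(a), $T_{n,e}^*/\sqrt n\to0$ in $\PP^*$-probability, almost surely. Hence $\hat p_{n,e}\to0$ in probability.
\end{proof}

\end{document}
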